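\documentclass[letterpaper,onecolumn,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Sp}{\mathcal{S}'}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\FP}{\operatorname{FP}}

\begin{document}

\title{Regularization, Translational Symmetry, and Gauss's Law:\\
\textmd{\textit{Which Infinite Charge Distributions Can Be Renormalized?}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimensional regularization (DR) gives a uniform line of charge a finite
potential without breaking translational symmetry. We extend this result to
all tempered charge distributions, in any dimension, and find its exact
limits. DR always preserves the symmetry, but it can violate Gauss's law by a
polynomial, even for a straight wire. We prove that a family of sources,
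closed under superposition, translation, differentiation and smearing, can be
renormalized consistently with both principles if and only if it does not
contain the uniform density. Rotations behave differently: flat charged
sheets can be renormalized with translational symmetry, but not with
rotational symmetry as well. Finally, we give the sharp growth rates below
which the potential and its derivatives are independent of the scheme.
\end{abstract}

\maketitle
\tableofcontents

\section{Infinite Charge Distributions}

\subsection{Introduction and Motivation}

In 1895, Seeliger pointed out that the inverse-square law gives no definite
force in an infinite, uniformly filled universe.\cite{Seeliger} The potential
of an infinite line of charge also diverges, but that divergence can be
cured. Hans\cite{Hans} treated it with the dimensional regularization (DR) of
quantum field theory.\cite{DR} Olness and Scalise\cite{OS} showed that DR,
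unlike a cutoff, respects the translational symmetry of the line, and that
the renormalized field depends on neither the auxiliary scale nor the choice
between the $MS$ and $\overline{MS}$ subtractions.

In this paper we locate the boundary between these two examples. Our main
result, Theorem~\ref{thm:main}, is that Seeliger's uniform density is the
\emph{only} obstruction to a linear, translationally symmetric
renormalization. DR with minimal subtraction does not attain this by itself.
Theorem~\ref{thm:dr} describes how it fails, and the proof of
Theorem~\ref{thm:main} supplies the missing finite counterterm.
Theorem~\ref{thm:rot} shows that the criterion becomes false if rotations are
included, and Theorem~\ref{thm:rg} identifies the scheme-independent
observables.

Earlier general methods either restrict the sources or give up one of our
requirements. Subtracting Taylor terms from the Coulomb kernel, or inserting
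a factor $|x|^{B}$ and taking a finite part, solves Poisson's equation for
growing sources but singles out an origin.\cite{origin} Bourdaud's theory of
``realizations'' fixes the polynomial ambiguity of a function linearly,
continuously and covariantly, in a range of function spaces that already
excludes the potential of a line.\footnote{The homogeneous Besov space
$\dot B^{s}_{p,q}(\mathbb R^d)$ has a continuous realization commuting with
translations exactly when $s<d/p$, or $s=d/p$ and $q\le1$.\cite{Bourdaud}
For what goes wrong outside this range, \emph{cf.} Ref.~\cite{Cobb}.}
Slutsky, Sodin and Wennman\cite{SSW} construct Borel measurable,
translation-covariant solutions for all nonperiodic sources and some periodic
ones, but do not impose superposition or polynomial growth. We keep
superposition and polynomial growth, and we do not ask for continuity in the
source. Continuity fails already for the line, since the Coulomb potentials
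of longer and longer segments diverge.

\section{A Symmetry Argument: The Uniform Density}\label{sec:warm}

Three short examples show what to expect. We set $\epsilon_0=1$, so that
Gauss's law reads $-\Delta V=\rho$.

The density $\rho=1$ is unchanged by every translation. A symmetric rule must
therefore assign it a constant potential, and Gauss's law becomes $0=1$.

The half-space $z>0$ with unit density has the acceptable potential
$-\frac12\max(z,0)^2$, and the half-space $z<0$ has a similar one. No linear
symmetric rule can handle both, because their sum is $1$. Renormalizability
is thus a property of a \emph{family} of sources.

Finally, take a half-line in three dimensions with linear density $y^2$ at
distance $y$ from its end. It puts the charge $y^2dy$ in a spherical shell of
volume $4\pi y^2dy$, so its average over all orientations is the uniform
density $1/4\pi$. This suggests that even a thin wire can defeat a method
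which treats all directions alike. Sections~\ref{sec:dr} and~\ref{sec:rot}
confirm the suspicion.

\section{An Arbitrary Distribution of Charge}

\subsection{Statement of the Problem}

A \emph{source} is a tempered distribution $\rho\in\Sp(\mathbb R^d)$. This
covers point charges, wires, sheets, volume charges and multipole layers of
polynomial growth.\footnote{We use complex scalars. For real sources one may
take the real part of every potential below.} A \emph{family} $\cM$ is a
vector space of sources that is closed under translations $\tau_a$,
derivatives $\partial_j$, and smearing $\rho\mapsto\varphi*\rho$ by Schwartz
functions $\varphi$. No topological closure is assumed. Any collection of
sources generates a family.

A \emph{scheme} on $\cM$ is a linear map $\Phi:\cM\to\Sp$ which obeys Gauss's
law and respects both finite and infinitesimal translations:
\begin{equation}
-\Delta\Phi\rho=\rho\,,\qquad \Phi\tau_a\rho=\tau_a\Phi\rho\,,\qquad
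\Phi\partial_j\rho=\partial_j\Phi\rho\,.\label{eq:scheme}
\end{equation}
The last condition says, for example, that the potential of a dipole layer is
the derivative of the potential of a single layer. The definition applies
equally to any space closed under translations and derivatives. A scheme is
\emph{isotropic} if it also commutes with rotations. We ask which families
admit a scheme.

\subsection{Two Elementary Facts}

If $u$ belongs to the domain of a scheme, Eq.~(\ref{eq:scheme}) gives
\begin{equation}
\Phi(-\Delta u)=-\Delta\Phi u=u\,.\label{eq:left}
\end{equation}
Taking $u=1$ reproduces Seeliger's obstruction.

Next, let $\cP$ be the space of polynomials. Every nonzero polynomial has a
nonzero constant among its derivatives, so for any family
\begin{equation}
1\notin\cM\quad\Longleftrightarrow\quad\cM\cap\cP=\{0\}\,.\label{eq:nopoly}
\end{equation}

\section{Cutoff Regularization}

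Place a wire of density $\lambda(y)$ on the $y$-axis in three dimensions, and
let $r$ be the distance from it. With a cutoff $L$,
\begin{equation}
V_L=\frac1{4\pi}\int_{-L}^{L}\frac{\lambda(y')\,dy'}{\sqrt{r^2+(y-y')^2}}\,.
\end{equation}
Up to terms that vanish as $L\to\infty$, we find
\begin{equation}
\lambda=1:\quad V_L=\frac1{4\pi}\ln\frac{4L^2}{r^2}\,,\qquad\qquad
\lambda=y:\quad V_L=\frac y{4\pi}\left[\ln\frac{4L^2}{r^2}-2\right].
\end{equation}
The first source is the $y$-derivative of the second. The potentials miss the
corresponding relation by $1/2\pi$, however large $L$ is. The cutoff thus
keeps Gauss's law and leaves a finite violation of translational symmetry. We
will see that DR makes the opposite trade.

\section{Dimensional Regularization}\label{sec:dr}

\subsection{Generalization to Arbitrary Sources}

In Ref.~\cite{OS} the integral along the wire is taken over $1-2\epsilon$
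dimensions, with a length $\mu$ restoring the units. For a general source we
likewise add $-2\epsilon$ directions on which the density does not depend.
Integrating the Coulomb kernel over them gives
\begin{equation}
\frac{\mu^{2\epsilon}}{4\pi}\int\frac{d^{-2\epsilon}w}{\sqrt{|x|^2+w^2}}
=\frac{\mu^{2\epsilon}\,\Gamma(\frac12+\epsilon)}
{4\pi^{3/2+\epsilon}\,|x|^{1+2\epsilon}}
=\int_0^\infty\Big(\frac{t_0}{t}\Big)^{\epsilon}K_t(x)\,dt\,,
\qquad t_0=\frac{\mu^2}{4\pi}\,,
\end{equation}
where $K_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ is the heat kernel, here with
$d=3$. Writing $H_t\rho=K_t*\rho$, we therefore define in any
dimension\footnote{Up to normalization this is the analytically continued
potential of M.~Riesz.\cite{Riesz}}
\begin{equation}
V_\epsilon=\int_0^\infty\Big(\frac{t_0}{t}\Big)^{\epsilon}H_t\rho\;dt\,.
\label{eq:dr}
\end{equation}
The integral is paired with a test function and split at $t_0$. The lower
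part is analytic for $\operatorname{Re}\epsilon<1$. The upper part converges
for large $\epsilon$. Suppose that, for every test function, it continues
meromorphically along the positive axis, and that
\begin{equation}
V_\epsilon=c_n\epsilon^{-n}+\dots+c_1\epsilon^{-1}+c_0+o(1)
\qquad(\epsilon\downarrow0)\,.\label{eq:laurent}
\end{equation}
Minimal subtraction is then defined, and gives $V_{MS}=c_0$.

\subsection{Computation of $V$ for Two Wires}

For a uniform wire, $H_t\rho=\lambda e^{-r^2/4t}/4\pi t$, and
Eq.~(\ref{eq:dr}) returns the result of Ref.~\cite{OS},
\begin{equation}
V_\epsilon=\frac{\lambda}{4\pi}
\Big(\frac{\mu^2}{\pi r^2}\Big)^{\epsilon}\Gamma(\epsilon)\,.\label{eq:line}
\end{equation}
For $\lambda=y^2$ we have $H_t\rho=(y^2+2t)\,e^{-r^2/4t}/4\pi t$, and hence
\begin{equation}
V_\epsilon=\frac1{4\pi}\Big(\frac{\mu^2}{\pi r^2}\Big)^{\epsilon}
\Gamma(\epsilon)\left[y^2-\frac{r^2}{2(1-\epsilon)}\right],\qquad
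V_{MS}=\frac1{4\pi}\left[\Big(y^2-\frac{r^2}2\Big)
\ln\frac{\mu^2e^{-\gamma_E}}{\pi r^2}-\frac{r^2}2\right].
\end{equation}
Away from the wire, the two terms in the last bracket have Laplacians $4$ and
$-2$. Thus
\begin{equation}
-\Delta V_{MS}=\rho-\frac1{2\pi}\,.\label{eq:fail}
\end{equation}
DR has filled empty space with charge. The spurious density is minus the
orientation average of the two half-lines, as computed in
Sec.~\ref{sec:warm}. Changing $\mu$ or passing to $\overline{MS}$ only adds a
multiple of the harmonic polynomial $y^2-r^2/2$, and does not help.

\subsection{The General Result}

To treat all sources at once we use a version of Hadamard's finite part. Let
$f$ be continuous and polynomially bounded on $[1,\infty)$. If
\begin{equation}
\widetilde f(\epsilon)=\epsilon\int_1^\infty s^{-\epsilon-1}f(s)\,ds
\end{equation}
continues along the positive axis and behaves as in Eq.~(\ref{eq:laurent}),
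put $\FP f=c_0$. This is a linear functional on a vector space of functions,
and
\begin{equation}
\FP f=\lim_{s\to\infty}f(s)\ \ \text{if the limit exists}\,,\qquad
\FP\,s^a\ln^ks=0\ \ \text{unless }a=k=0\,.\label{eq:fp}
\end{equation}
The first rule holds because $\epsilon s^{-\epsilon-1}ds$ is a probability
measure that escapes to infinity as $\epsilon\downarrow0$. The second follows
from $\widetilde f=\epsilon\,k!/(\epsilon-a)^{k+1}$. In the spirit of a
Banach limit, we fix one linear extension of $\FP$ to all continuous,
polynomially bounded $f$. We then define, against each test function,
\begin{equation}
W_s\rho=\int_0^{t_0s}H_t\rho\;dt\,,\qquad V\rho=\FP\,W_s\rho\,,\qquad
A\rho=\FP\,H_{t_0s}\rho\,.\label{eq:VA}
\end{equation}
We also need the family of sources with zero mean density,\footnote{This is
one version of Chemin's space of homogeneous distributions; \emph{cf.}
Ref.~\cite{Cobb}.}
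\begin{equation}
\cN_0=\{\rho:\ H_t\rho\to0\text{ in }\Sp\text{ as }t\to\infty\}\,.
\end{equation}
For a measure $\rho$, let $Q(R)=|\rho|(\{|x|\le R\})$ be the unsigned charge
within radius $R$. Appendix~\ref{app:heat} shows that $\cN_0$ contains every
measure with $Q(R)=o(R^d)$.

\begin{theorem}\label{thm:dr}
The linear map $V:\Sp\to\Sp$ agrees with $V_{MS}$ whenever the latter is
defined. It commutes with translations, rotations, derivatives and smearing.
The map $A$ is a projection onto $\cP$, and
\begin{equation}
-\Delta V\rho=\rho-A\rho\,.\label{eq:anomaly}
\end{equation}
On the family $\cN=\ker A$, which contains $\cN_0$, the map $V$ is an
isotropic scheme. It is the only scheme on $\cN$, and no strictly larger
family admits any scheme.
\end{theorem}

\emph{Proof.} By Appendix~\ref{app:heat}, $W_s\rho$ is the sum of a term
that converges in $\Sp$ and a polynomial in $x$ whose degree is bounded
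independently of $s$. The same holds for $H_{t_0s}\rho$, with the first term
tending to zero. Applying $\FP$ to the finitely many coefficients shows that
$V\rho\in\Sp$ and $A\rho\in\cP$.

Put $f(s)=\langle W_s\rho,\varphi\rangle$. The lower part of
Eq.~(\ref{eq:dr}) tends to $f(1)$ as $\epsilon\to0$. The upper part is
$\int_1^\infty s^{-\epsilon}f'(s)\,ds=\widetilde f(\epsilon)-f(1)$. Hence
$V_{MS}=V\rho$ when $V_{MS}$ is defined.

Each listed operation $T$ commutes with $W_s$, so
$\langle W_sT\rho,\varphi\rangle=\langle W_s\rho,T^{\rm t}\varphi\rangle$,
where $T^{\rm t}$ is the transpose. Applying $\FP$ gives $VT=TV$, and
similarly $AT=TA$. In particular $\cN$ is a rotation-invariant family, and it
contains $\cN_0$ by Eq.~(\ref{eq:fp}). The heat equation gives
$-\Delta W_s\rho=\rho-H_{t_0s}\rho$, which yields Eq.~(\ref{eq:anomaly}). For
a polynomial $p$ we have $H_tp=\sum_kt^k\Delta^kp/k!$, so $Ap=p$.

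Since $A=1+\Delta V$ commutes with $V$, we have $V\cN\subset\cN$. For any
scheme $\Phi$ on $\cN$, Eq.~(\ref{eq:left}) then gives
$\Phi\rho=\Phi(-\Delta V\rho)=V\rho$. Finally, a family containing $\cN$ and
some $\rho\notin\cN$ contains the nonzero polynomial
$A\rho=\rho-(\rho-A\rho)$. It therefore contains $1$ and admits no
scheme.\hfill$\square$

\subsection{Recap}

\begin{itemize}
\item DR preserves translations and rotations for every source.
\item It violates Gauss's law by the polynomial ``anomaly'' $A\rho$.
\item The anomaly vanishes for every measure with $Q(R)=o(R^d)$. The wire of
Eq.~(\ref{eq:fail}) shows that $O(R^d)$ is not enough.
\end{itemize}

\section{Renormalization}

\subsection{The Only Obstruction}

No anomalous source can be added to $\cN$. We may, however, start from a
different family and change the subtraction to suit it.

\begin{theorem}\label{thm:main}
A family $\cM$ admits a scheme if and only if $1\notin\cM$. More generally,
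let $\cM_0\subset\cM\cap\cN$ be a subfamily. Then $\cM$ admits a scheme that
agrees with $V$ on $\cM_0$ if and only if $1\notin\cM+V\cM_0$.
\end{theorem}

The counterterm comes from a rule for extracting the ``polynomial part'' of a
distribution.\footnote{Laczkovich\cite{Lacz} studied projections from the
space of \emph{all} functions on $\mathbb R$ onto the polynomials. There one
can commute with the rational translations but not with all translations.
The algebra we use, the injectivity of $\cP$ as a module, is
classical.\cite{Matlis} Injective modules were applied systematically to
constant-coefficient equations by Oberst.\cite{Oberst}}

\begin{lemma}\label{lem:proj}
Let $\cK$ be a family with $1\notin\cK$. There is a linear projection $\Pi$
of $\Sp$ onto $\cP$ that vanishes on $\cK$ and commutes with all translations
and derivatives.
\end{lemma}

\emph{Proof.} The difficulty is to respect all translations at once. We do so
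by working near zero wave number, where they become elements of one
Noetherian ring.

Let $\cO$ be the ring of convergent power series in $k=(k_1,\dots,k_d)$. Let
$\mathcal Z$ be the family of distributions whose Fourier transforms vanish
near $k=0$, and put $X=\Sp/(\cK+\mathcal Z)$. For $f\in\cO$, choose a
Schwartz function $\varphi_f$ whose Fourier transform equals $f$ near $0$,
and set
\begin{equation}
f\cdot[u]=[\varphi_f*u]\,.
\end{equation}
This is well defined: smearing preserves $\cK+\mathcal Z$, and another choice
of $\varphi_f$ changes $\varphi_f*u$ by an element of $\mathcal Z$. It makes
$X$ an $\cO$-module in which $\tau_a$ acts as $e^{-ik\cdot a}$ and
$\partial_j$ acts as $ik_j$. The space $\cP$ is also an $\cO$-module, with
$f\cdot p=\varphi_f*p=f(-i\partial)p$, a finite sum.

The natural map $\cP\to X$ is one-to-one. Indeed, suppose $p=\kappa+z$ with
$\kappa\in\cK$ and $z\in\mathcal Z$. Choose a Schwartz function $\chi$ whose
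Fourier transform is $1$ near $0$ and is supported in an open set where that
of $z$ vanishes. Then $p=\chi*p=\chi*\kappa\in\cK$, so $p=0$ by
Eq.~(\ref{eq:nopoly}).

By Appendix~\ref{app:inj}, every $\cO$-linear map into $\cP$ extends from a
submodule to the whole module. Extend the identity of $\cP$ to an
$\cO$-linear map $X\to\cP$, and let $\Pi$ be its composition with the
quotient map $\Sp\to X$.\hfill$\square$

\medskip
\emph{Proof of Theorem~\ref{thm:main}.} The first statement is the case
$\cM_0=\{0\}$ of the second. By Theorem~\ref{thm:dr}, $\cK=\cM+V\cM_0$ is a
family. If $1\notin\cK$, take $\Pi$ from Lemma~\ref{lem:proj} and define
\begin{equation}
\Phi\rho=V\rho-\Pi V\rho\,.\label{eq:counter}
\end{equation}
This map commutes with translations and derivatives, and it equals $V$ on
$\cM_0$. For $\rho\in\cM$ we have $\Pi\rho=0$ and $\Pi A\rho=A\rho$, so
\begin{equation}
-\Delta\Phi\rho=(1-\Pi)(\rho-A\rho)=\rho\,.
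\end{equation}
Conversely, suppose that such a scheme $\Phi$ exists and that
$1=\rho+V\sigma$ with $\rho\in\cM$ and $\sigma\in\cM_0$. Then
$\Delta\rho=\sigma$. Equation~(\ref{eq:left}) gives
$\rho=-\Phi\sigma=-V\sigma$, so $1=0$, a contradiction.\hfill$\square$

\subsection{Wires, Sheets and Half-Spaces}\label{sec:avoid}

The criterion is easy to apply. Say that a source \emph{avoids} the unit
vector $\omega$ if, outside some ball, it vanishes on an open cone containing
$\omega$. It then vanishes on a ball of radius $cs$ about $s\omega$, for some
$c>0$ and all large $s$. Test functions decay faster than any power, so
$\rho(\,\cdot+s\omega)\to0$ in $\Sp$. The sources with this limit form a
family that does not contain $1$.

Each member of a generated family involves only finitely many generators.
Hence \emph{a collection of sources generates a family with a scheme whenever
every finite subcollection avoids a common direction.} There is therefore a
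single scheme for each of the following collections, with no condition of
neutrality and no bound on the degree of growth.
\begin{itemize}
\item All sources carried by real algebraic hypersurfaces $P(x)=0$, such as
straight wires, planes, cylinders and cones in every position. Such a source
avoids each $\omega$ at which the top-degree part of $P$ is nonzero, and
finitely many nonzero homogeneous polynomials are simultaneously nonzero
somewhere on the sphere.
\item All sources carried by half-spaces $x_d\ge\text{const}$, such as
semi-infinite charged crystals.
\end{itemize}
In contrast, a full crystal with net charge in each cell generates a family
with no scheme. Smearing it so as to remove the nonzero reciprocal lattice
vectors leaves a nonzero constant.

Lemma~\ref{lem:proj} uses Zorn's lemma. For the sources that avoid one fixed
$\omega$, we can replace it by a formula which grounds the potential at
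infinity in that direction:
\begin{equation}
\Phi\rho=V\rho-C\rho\,,\qquad
C\rho\,(x)=\FP\,(V\rho)(x+s\mu\omega)\,.\label{eq:ground}
\end{equation}
Appendix~\ref{app:ground} verifies that this is a scheme.

\subsection{Broken Rotational Symmetry}\label{sec:rot}

Equation~(\ref{eq:ground}) uses a preferred direction. In general some loss
of isotropy is unavoidable.

\begin{theorem}\label{thm:rot}
In $d=3$, let $\Sigma$ be the space spanned by all flat sheets with
continuous, polynomially bounded surface density, together with their
derivatives. Then $\Sigma$ admits a scheme, but no isotropic scheme.
\end{theorem}

\emph{Proof.} Existence was shown in Sec.~\ref{sec:avoid}. For the second
claim we cannot simply average over orientations, since a scheme need only
respect finite sums. We replace the average by a finite identity.

Let $w$ be the half-line source of Sec.~\ref{sec:warm}.
Appendix~\ref{app:rot} constructs rotations $g_1,g_2$ about the origin and
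tempered distributions $U_1,U_2$ such that $w$ and $\rho_i=-\Delta U_i$ lie
in $\Sigma$, and
\begin{equation}
(g_1-1)U_1+(g_2-1)U_2=w-\frac1{4\pi}\,.\label{eq:paradox}
\end{equation}
It follows that $\sum_i(g_i-1)\rho_i=-\Delta w$. Suppose that $\Phi$ is an
isotropic scheme. Then $\Phi\rho_i=U_i+h_i$ with $h_i$ harmonic, and
Eq.~(\ref{eq:left}) gives
\begin{equation}
w=\Phi(-\Delta w)=\sum_i(g_i-1)(U_i+h_i)
=w-\frac1{4\pi}+\sum_i(g_i-1)h_i\,.
\end{equation}
The last sum is a smooth function that vanishes at the origin, so it cannot
equal $1/4\pi$.\hfill$\square$

\section{The Renormalization Group Equation}

\subsection{Physical Observables}

For the uniform line, the field is the same in $MS$ and $\overline{MS}$ and
does not depend on $\mu$.\cite{OS} We can now compare all schemes whose
domains include $\cN_0$.

\begin{theorem}\label{thm:rg}
Let $\Phi$ be any scheme on a family $\cM\supset\cN_0$, and let $\rho\in\cM$
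be a measure with $Q(R)=O(R^\alpha)$, $\alpha\ge0$. If $\alpha<d-2+j$, every
derivative of order $|\beta|=j$ has the scheme-independent value
\begin{equation}
\partial^\beta\Phi\rho=\int_0^\infty\partial^\beta H_t\rho\;dt\,.
\label{eq:indep}
\end{equation}
For each $d\ge3$ and $j\ge0$, scheme independence fails at $\alpha=d-2+j$.
\end{theorem}

\emph{Proof.} By Appendix~\ref{app:heat}, the integrand is
$O(t^{(\alpha-d-j)/2})$ at large $t$, so the integral converges to some
$u\in\Sp$ with $-\Delta u=\partial^\beta\rho$. Moreover
$H_Tu=\int_T^\infty\partial^\beta H_t\rho\,dt\to0$, so $u\in\cN_0$.
Equation~(\ref{eq:left}) gives
$\partial^\beta\Phi\rho=\Phi(-\Delta u)=u$.

For sharpness, note that each value of $\mu$ gives a scheme $V$ on $\cN_0$.
If $tH_t\rho\to P$ in $\Sp$, then Eq.~(\ref{eq:VA}) shows that replacing
$t_0$ by $t_0'$ changes $V\rho$ by $P\ln(t_0'/t_0)$. That is,
\begin{equation}
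\mu\frac{d}{d\mu}V\rho=2P\,.\label{eq:rge}
\end{equation}
Let $Y$ be a nonzero homogeneous harmonic polynomial of degree $j$, and take
$\rho=Y/|x|^2=Y\int_0^\infty e^{-a|x|^2}da$. This source has
$\alpha=d-2+j$. Evolving each Gaussian and substituting $b=4at$ gives
\begin{equation}
tH_t\rho=\frac Y4\int_0^\infty\frac{db}{(1+b)^{j+d/2}}
\exp\left[-\frac{b\,|x|^2}{4t(1+b)}\right]
\ \longrightarrow\ \frac{Y}{2(2j+d-2)}\,.
\end{equation}
Thus $\rho\in\cN_0$, and some derivative of $V\rho$ of order $j$ depends on
$\mu$.\hfill$\square$

\subsection{A Running Electric Field}

Table~\ref{tab:d3} lists the thresholds in three dimensions. The one for the
field is reached by a familiar source, the half-plane $z=0$, $y>0$ with
uniform density $\sigma$. Its $y$-derivative is a line of density $\sigma$
along the edge. By Eq.~(\ref{eq:scheme}), $-E_y$ is the potential of that
line, and Eq.~(\ref{eq:line}) gives
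\begin{equation}
\mu\frac{dE_y}{d\mu}=-\frac{\sigma}{2\pi}\,.
\end{equation}
The scale that drops out of the field of a line therefore survives in the
field of a half-plane, where it must be fixed by a measurement.

\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline
Growth of $Q(R)$ & Property & Failure at the threshold\\
\hline\hline
$\alpha<1$ & $V$ is scheme independent & Uniform line\\
\hline
$\alpha<2$ & $\vec E$ and $\delta V$ are scheme independent &
Uniform half-plane\\
\hline
$\alpha<3$ & DR is an isotropic scheme & Wire with $\lambda=y^2$\\
\hline
\end{tabular}
\caption{Sharp thresholds for measures with $Q(R)=O(R^\alpha)$ in $d=3$. The
full class with $\alpha=3$ contains the uniform density, so no scheme of any
kind covers it.\label{tab:d3}}
\end{table}

\section{Conclusions}

The success of DR for the uniform line extends to every charge distribution
whose unsigned charge grows more slowly than the volume. Beyond that, DR can
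violate Gauss's law. A translationally symmetric polynomial counterterm
repairs the violation on a family exactly when the family omits the uniform
density. Rotational symmetry cannot always be restored at the same time.

The general existence statements use the axiom of choice, through the
extension of $\FP$ and through Lemma~\ref{lem:proj}. No choice enters
Eqs.~(\ref{eq:VA}) and~(\ref{eq:ground}) when the quantities involved have
expansions in powers and logarithms. We have not determined exactly which
families admit an isotropic scheme.

\appendix

\section{Heat Kernel Estimates}\label{app:heat}

A tempered distribution satisfies
$|\langle\rho,\varphi\rangle|\le C\sum_{|\gamma|\le m}
\sup_{x'}(1+|x'|)^m|\partial^\gamma\varphi(x')|$ for some integer $m$. Insert
$\varphi(x')=\partial^\beta K_t(x-x')$, and use
\begin{equation}
|\partial^\beta K_t(u)|\le C_\beta\,t^{-(d+|\beta|)/2}e^{-|u|^2/8t}\,,\qquad
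1+|x'|\le(1+|x|)(1+|x-x'|)\,.
\end{equation}
For $t\ge t_0$ this gives
\begin{equation}
|\partial^\beta H_t\rho(x)|\le C'_\beta\,(1+|x|)^m\,t^{(m-d-|\beta|)/2}\,.
\label{eq:bound}
\end{equation}
Write $H_t\rho=p_t+q_t$, where $p_t$ is the Taylor polynomial of degree $m+1$
at $x=0$. Its coefficients are continuous and polynomially bounded in $t$.
Taking $|\beta|=m+2$ in Eq.~(\ref{eq:bound}) bounds the remainder:
\begin{equation}
|q_t(x)|\le C(1+|x|)^{2m+2}\,t^{-1-d/2}\,.
\end{equation}
Hence $q_t\to0$, and $\int_{t_0}^\infty q_t\,dt$ converges, both in $\Sp$.
The decomposition used in Theorem~\ref{thm:dr} is
\begin{equation}
W_s\rho=\Big[W_1\rho+\int_{t_0}^{t_0s}q_t\,dt\Big]+\int_{t_0}^{t_0s}p_t\,dt\,.
\end{equation}

If $\rho$ is a measure, we sum over shells of thickness $\sqrt t$ about $x$:
\begin{equation}
|\partial^\beta H_t\rho(x)|\le C_\beta\,t^{-(d+|\beta|)/2}
\sum_{n\ge0}e^{-n^2/8}\,Q\big(|x|+(n+1)\sqrt t\,\big)\,.
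\end{equation}
For $Q(R)=O(R^\alpha)$ this gives Eq.~(\ref{eq:bound}) with $\alpha$ in place
of $m$. For $Q(R)=o(R^d)$ it gives $H_t\rho(x)\to0$ at each $x$, with
$|H_t\rho(x)|\le C(1+|x|)^d$. Dominated convergence then shows that
$\rho\in\cN_0$.

\section{The Extension Property of Polynomials}\label{app:inj}

For completeness we prove this classical fact.\cite{Matlis} Let $\mathfrak m$
be the ideal of series in $\cO$ that vanish at $0$. We use three textbook
results.\cite{algebra}
\begin{itemize}
\item Every ideal $I$ of $\cO$ is finitely generated (R\"uckert).
\item For each ideal $I$ and each $n$, there is an $N$ with
$I\cap\mathfrak m^N\subset\mathfrak m^nI$ (Artin--Rees).
\item If every $\cO$-linear map from an ideal into a module $E$ extends to
$\cO$, then every $\cO$-linear map into $E$ extends from any submodule to the
whole module (Baer).
\end{itemize}
Let $\psi:I\to\cP$ be $\cO$-linear. The images of finitely many generators of
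$I$ have degrees below some $n$, so $\psi(\mathfrak m^nI)=0$. Thus $\psi$
vanishes on $I\cap\mathfrak m^N$ for some $N$. The functional
$f\mapsto\psi(f)(0)$ on $I$ therefore extends to a $\mathbb C$-linear
functional $\ell$ on $\cO$ that vanishes on $\mathfrak m^N$.

Such an $\ell$ is a finite combination of Taylor coefficients, so
$\ell(f)=(f\cdot p)(0)$ for some polynomial $p$. For $f\in I$ and $g\in\cO$,
\begin{equation}
\big(g\cdot\psi(f)\big)(0)=\ell(gf)=\big(g\cdot(f\cdot p)\big)(0)\,.
\end{equation}
Letting $g$ run over the monomials gives $\psi(f)=f\cdot p$. This formula
extends $\psi$ to $\cO$, and Baer's criterion applies.

\section{Grounding at Infinity}\label{app:ground}

Let $\rho$ avoid $\omega$, put $u=V\rho$, and choose units with $\mu=1$. The
Laplacian maps $\cP$ onto $\cP$. By Eq.~(\ref{eq:anomaly}), $u$ is therefore
a polynomial plus a tempered distribution $U$ with $-\Delta U=\rho$. For
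large $s$, $U$ is harmonic on a ball of radius $cs$ about $s\omega$.

By the mean value property, $U$ near $s\omega$ equals its convolution with a
smooth radial bump of unit mass and radius $cs/2$. Differentiating the bump
and using temperedness gives
$\partial^\beta U(x+s\omega)=O(s^{m-d-|\beta|})$ for some $m$, locally
uniformly in $x$. Thus $u(x+s\omega)$ is smooth and polynomially bounded for
large $s$. This suffices to define $C\rho$, because $\FP$ depends only on the
tail of a function.

All sufficiently high derivatives of $u(x+s\omega)$ tend to zero, so Taylor's
formula gives the finite sum
\begin{equation}
C\rho\,(x)=\sum_\beta\frac{x^\beta}{\beta!}\,\FP\,\partial^\beta u(s\omega)\,.
\end{equation}
This expression shows that $C$ commutes with derivatives, and
Eq.~(\ref{eq:ground}) shows that it commutes with translations. Far along the
ray we have $\Delta u=A\rho$, so
$\Delta C\rho\,(x)=\FP\,(A\rho)(x+s\omega)=A\rho\,(x)$. Hence
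$-\Delta(V\rho-C\rho)=\rho$.

\section{An Identity with Two Rotations}\label{app:rot}

We first work on the unit sphere, whose Laplacian is $\Delta_S$. Rotations
act on distributions by $\langle gu,f\rangle=\langle u,f\circ g\rangle$. For
$i=1,2$, let $c_i(\theta)=e_3\cos\theta+e_i\sin\theta$. These great circles
cross at right angles at $e_3$, so
\begin{equation}
\Delta_Sf(e_3)=(f\circ c_1)''(0)+(f\circ c_2)''(0)\,.\label{eq:cross}
\end{equation}
Let $g_i$ be the rotation that advances $c_i$ by the angle
$\vartheta=2\pi\sqrt2$. Expand $f\circ c_i=\sum_nf_{i,n}e^{in\theta}$, and
define\footnote{Writing a derivative as a finite difference by means of a
badly approximable shift is an idea from the work of Meisters on
translation-invariant linear forms.\cite{Meisters}}
\begin{equation}
\langle u_i,f\rangle=\sum_{n\ne0}\frac{-n^2f_{i,n}}{e^{in\vartheta}-1}\,.
\end{equation}
If $n\ge1$ and $l$ is the integer nearest to $n\sqrt2$, then
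$|n\sqrt2-l|=|2n^2-l^2|/(n\sqrt2+l)\ge1/(4n)$. Hence
$|e^{in\vartheta}-1|\ge1/|n|$ for all $n\neq0$, and $u_i$ is a distribution
carried by $c_i$.

Replacing $f$ by $f\circ g_i$ multiplies $f_{i,n}$ by $e^{in\vartheta}$, so
$\langle(g_i-1)u_i,f\rangle=(f\circ c_i)''(0)$. By Eq.~(\ref{eq:cross}),
$\sum_i(g_i-1)u_i=\Delta_S\delta_{e_3}$. Since $\langle u_i,1\rangle=0$,
expansion in spherical harmonics gives distributions $v_i$ with
$\Delta_Sv_i=u_i$. The distribution $\sum_i(g_i-1)v_i-\delta_{e_3}$ is then
harmonic on the sphere, hence constant, and its integral is $-1$. Therefore
\begin{equation}
\sum_i(g_i-1)v_i=\delta_{e_3}-\frac1{4\pi}\,.\label{eq:sphere}
\end{equation}

We now pass to $\mathbb R^3$. For a distribution $v$ on the sphere and
$a>-3$, define a tempered distribution, homogeneous of degree $a$, by
\begin{equation}
\langle v^{(a)},\varphi\rangle
=\int_0^\infty R^{a+2}\,\langle v,\varphi(R\,\cdot)\rangle\,dR\,.
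\end{equation}
Put $U_i=v_i^{(0)}$. Since $\delta_{e_3}^{(0)}=w$, Eq.~(\ref{eq:sphere})
becomes Eq.~(\ref{eq:paradox}).

In polar coordinates
$R^2\Delta\varphi=\partial_R(R^2\partial_R\varphi)+\Delta_S\varphi$, and the
first term integrates to zero over $R$. Thus
$\rho_i=-\Delta U_i=-u_i^{(-2)}$. Both $\rho_i$ and $w$ act on $\varphi$
through its restriction to the plane of $c_i$, as tempered distributions on
that plane. By Schwartz's structure theorem, every tempered distribution is a
finite sum of derivatives of continuous, polynomially bounded functions.
Hence $\rho_1$, $\rho_2$ and $w$ belong to $\Sigma$.

\begin{thebibliography}{99}

\bibitem{Seeliger} H.~Seeliger, ``Ueber das Newton'sche Gravitationsgesetz,''
Astron. Nachr. \textbf{137}, 129 (1895).

\bibitem{Hans} M.~Hans, Am. J. Phys. \textbf{51}, 694 (1983). See also
W.~Spalenza and J.~A.~Nogueira, arXiv:physics/0503107.

\bibitem{DR} G.~'t~Hooft and M.~Veltman, Nucl. Phys. B \textbf{44}, 189
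(1972); C.~G.~Bollini and J.~J.~Giambiagi, Nuovo Cim. B \textbf{12}, 20
(1972).

\bibitem{OS} F.~Olness and R.~Scalise, ``Regularization, renormalization, and
dimensional analysis: Dimensional regularization meets freshman E\&M,''
Am. J. Phys. \textbf{79}, 306 (2011), arXiv:0812.3578.

\bibitem{origin} O.~Blumenthal, Math. Ann. \textbf{61}, 235 (1905);
O.~Poujade and L.~Blanchet, Phys. Rev. D \textbf{65}, 124020 (2002).

\bibitem{Bourdaud} G.~Bourdaud, ``R\'ealisations des espaces de Besov
homog\`enes,'' Ark. Mat. \textbf{26}, 41 (1988); ``Szasz's theorem and its
generalizations,'' arXiv:2101.01109, Sec.~4.2.

\bibitem{Cobb} D.~Cobb, ``Remarks on Chemin's space of homogeneous
distributions,'' arXiv:2207.07415.

\bibitem{SSW} K.~Slutsky, M.~Sodin and A.~Wennman, ``Equivariant Borel
liftings in complex analysis and PDE,'' arXiv:2507.12058.

\bibitem{Riesz} M.~Riesz, Acta Math. \textbf{81}, 1 (1949).

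\bibitem{Lacz} M.~Laczkovich, ``Operators commuting with translations, and
systems of difference equations,'' Colloq. Math. \textbf{80}, 1 (1999).

\bibitem{Matlis} E.~Matlis, ``Injective modules over Noetherian rings,''
Pacific J. Math. \textbf{8}, 511 (1958); D.~G.~Northcott, ``Injective
envelopes and inverse polynomials,'' J. London Math. Soc. (2) \textbf{8}, 290
(1974).

\bibitem{Oberst} U.~Oberst, ``Multidimensional constant linear systems,''
Acta Appl. Math. \textbf{20}, 1 (1990).

\bibitem{algebra} R.~C.~Gunning and H.~Rossi, \emph{Analytic Functions of
Several Complex Variables} (Prentice-Hall, 1965), Chap.~II; D.~Eisenbud,
\emph{Commutative Algebra with a View Toward Algebraic Geometry} (Springer,
1995), Chap.~5 and Appendix~3.

\bibitem{Meisters} G.~H.~Meisters, ``Translation-invariant linear forms and a
formula for the Dirac measure,'' J. Funct. Anal. \textbf{8}, 173 (1971).

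\end{thebibliography}
\end{document}
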